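\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A $p$-Laplace system in heat conduction]{A short proof of existence and regularity for a $p$-Laplace system in heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Fotouhi, Safdari and Shahgholian on optimal insulation for a weakly coupled $p$-Laplace system, including the analyticity of the regular free boundary when $p=2$.
\end{abstract}

\maketitle
\tableofcontents

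\section{Introduction}

\subsection{Background}

A fixed volume of insulating material is to be placed along a heated wall so that as little heat as possible escapes. For a constant wall temperature, Aguilera, Alt and Caffarelli \cite{AAC} solved this problem by penalizing the volume and applying the theory of \cite{AC}. Variable temperatures were treated in \cite{ACS}, and nonlinear functions of the heat flux by Teixeira \cite{T1,T2}. Fotouhi, Safdari and Shahgholian \cite{FSS} extended the theory to systems governed by the $p$-Laplacian. We reprove their result, of which we know no other proof in this generality.

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded open set with $|\Omega|>1$ and outer normal $\nu$, and let $1<p<\infty$. Write
\[
A[u]=A(\nabla u)=|\nabla u|^{p-2}\nabla u,\qquad \Delta_pu=\dv A[u],\qquad A_\nu u=A[u]\cdot\nu .
\]
Fix $\varphi^1,\dots,\varphi^m\in C^{1,\alpha}(\partial\Omega)$, $0<\alpha<1$, with $0<c_0\le\varphi^i\le C_0$. The problem is to minimize
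\[
J(\uu)=\int_{\partial\Omega}\Gamma(x,A_\nu u^1,\dots,A_\nu u^m)\,d\sigma
\]
among the maps $\uu\in W^{1,p}(\Omega;\R^m)$, continuous in $\overline\Omega$, such that
\begin{equation}\label{P}
\Delta_pu^i=0\ \text{ in }\{|\uu|>0\},\qquad u^i=\varphi^i\ \text{ on }\partial\Omega,\qquad |\operatorname{spt}\uu|=1 .
\end{equation}
The function $\Gamma:\partial\Omega\times\R^m\to\R$ is continuous, and:
\begin{enumerate}
\item $\Gamma(x,\cdot)$ is convex and differentiable (so $\nabla_\xi\Gamma$ is jointly continuous);
\item for every $i$ and every $a\in\R$, $\partial_{\xi_i}\Gamma$ has a positive lower bound on $\{\xi_i\ge a\}$ and an upper bound on $\{\xi_i\le a\}$.
\end{enumerate}

Let $\Omega_\delta=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$. Let $V_\delta$ be the set of $\uu\in W^{1,p}(\Omega;\R^m)$ with $u^i\ge0$ and $\Delta_pu^i\ge0$ in $\Omega$, $\Delta_pu^i=0$ in $\Omega_\delta$, and $u^i=\varphi^i$ on $\partial\Omega$. On $V=\bigcup_{\delta>0}V_\delta$ define, for $0<\varepsilon\le1$,
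\[
J_\varepsilon(\uu)=J(\uu)+f_\varepsilon\big(|\{|\uu|>0\}|\big),\qquad
f_\varepsilon(t)=\begin{cases}1+(t-1)/\varepsilon,&t\ge1,\\ 1+\varepsilon(t-1),&t<1.\end{cases}
\]
The following statement collects Theorems 2.10, 3.5, 4.3, 5.3 and Corollary 5.4 of \cite{FSS}. Numbers and comments refer to the arXiv version of that paper.

\begin{thm}\label{main}
\textup{(a)} $J_\varepsilon$ has a minimizer over $V$. Every minimizer $\uu$ is Lipschitz in $\overline\Omega$, the set $E=\{\uu=0\}$ is compact in $\Omega$, and each $u^i$ is positive and $p$-harmonic in $U=\Omega\setminus E$.

\textup{(b)} Near $E$, each $u^i$ is comparable to $\dist(\cdot,E)$. There are $c,C>0$, depending on $\varepsilon$, such that for $x\in\partial E$ and small $r$
\[
c\le\frac{|E\cap B_r(x)|}{|B_r|}\le1-c,\qquad cr^{n-1}\le\cH(\partial E\cap B_r(x))\le Cr^{n-1}.
\]
Moreover $\Delta_pu^i=q^i\,\cH|_{\partial E}$ with $c\le q^i\le C$, and $\cH$-almost every $x\in\partial E$ lies in the reduced boundary and satisfies
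\begin{equation}\label{exp}
u^i(x+y)=q^i(x)^{1/(p-1)}(y\cdot\nu(x))^++o(|y|),\qquad i=1,\dots,m.
\end{equation}

\textup{(c)} For small $\varepsilon$ we have $|U|=1$, and the minimizers of $J_\varepsilon$ are exactly the minimizers of $J$ subject to \eqref{P}.

\textup{(d)} Let $\mathcal R$ be the set of $x\in\partial E$ at which \eqref{exp} holds for some unit vector $\nu(x)$ and some positive numbers $q^i(x)$. If $p=2$, then $\mathcal R$ is relatively open in $\partial E$ and is an analytic hypersurface.
\end{thm}

\begin{rem*}
In \cite{FSS} the data are introduced as $C^1$, but are treated as smooth in the proofs. More than $C^1$ is necessary. On the unit circle, $2+\sum_{k\ge2}\cos(k\vartheta)/(k^2\log k)$ is positive and $C^1$, while its harmonic extension has an infinite normal derivative at $\vartheta=0$. For this datum and $p=2$, no element of $V$ is Lipschitz. This is why we write $C^{1,\alpha}$. The further assumption of \cite{FSS} that $\nabla_\xi\Gamma$ is $C^1$ in $x$ is not needed.
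\end{rem*}

\subsection{Structure of the paper}

Sections 2--5 prove parts (a)--(d) in turn. No result of \cite{FSS} is used.

In Section 2 we keep from \cite{ACS,T1,FSS} the classes $V_\delta$ and the comparison of $J$ with the Dirichlet energy. One identity for radial barriers, Lemma \ref{barrier}, then gives the Lipschitz bound, the distance from $E$ to $\partial\Omega$, and the inequality $|U|\ge1$. It replaces the integration along rays, the blow-up at the fixed boundary and the limit $\delta\to0$. Section 3 follows the ideas of \cite{AC}, with direct proofs of the density and measure bounds.

In Section 4 the inequality $|U|\le1$ comes from truncation, a device also used in \cite{B}. It needs no free boundary theory and no domain deformation, and takes a few lines when $\nabla_\xi\Gamma$ is bounded. Unbounded $\nabla_\xi\Gamma$ requires one more lemma, which also closes a gap. In \cite{FSS} the bound for $\nabla_\xi\Gamma$, uniform in $\varepsilon$, rests on the inequality $A_\nu u^i\le0$ from the proof of Theorem 3.1 there. That inequality cannot hold, because the total flux is positive.

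In Section 5 we reduce the system to a scalar problem through quotients of harmonic functions, as in \cite{ACS,CSY,FSS}. Those papers prove that $U$ is non-tangentially accessible and invoke the boundary Harnack principle. Maiale, Tortone and Velichkov \cite{MaTV} shortened this route by proving that principle directly. Both \cite{ACS} and \cite{MaTV} build Harnack chains from an improved Alt--Caffarelli--Friedman inequality. We apply the same inequality to $(v-\lambda w)^\pm$ and read off the H\"older continuity of $v/w$ at once. The optimality condition comes from an inner variation (compare \cite{MzTV}).

\section{The Penalized Problem}

In this section and in Section 4, the constants $c,C>0$ depend only on $n$, $m$, $p$, $\alpha$, $\Omega$, $\Gamma$ and the $\varphi^i$. We use the comparison principle, Harnack's inequality and the interior $C^{1,\beta}$ estimate for $p$-harmonic functions. We also use Lieberman's estimate \cite{L}: a bounded $p$-harmonic function in $\Omega_\delta$ equal to $\varphi^i$ on $\partial\Omega$ has a $C^{1,\beta}(\overline{\Omega_{\delta/2}})$ norm controlled by $\delta$, its supremum and the data. This applies to $V_\delta$, where $u^i\le C_0$ by the maximum principle.

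If two such functions satisfy $v\le w$, their tangential gradients agree on $\partial\Omega$ and $\partial_\nu v\ge\partial_\nu w$. Since $s\mapsto(a^2+s^2)^{(p-2)/2}s$ is increasing,
\begin{equation}\label{flux}
A_\nu v\ge A_\nu w\quad\text{on }\partial\Omega .
\end{equation}

For a measurable set $E\Subset\Omega$, let $u^i_E$ be the unique minimizer of $\int_\Omega|\nabla v|^p$ subject to $v=\varphi^i$ on $\partial\Omega$ and $v\le0$ a.e.\ on $E$. By truncation $u_E^i\ge0$, so $u_E^i=0$ a.e.\ on $E$. Downward variations give $\Delta_pu^i_E\ge0$, and variations that vanish on $E$ may have either sign. Hence $\uu_E\in V$, and after an integration by parts near $\partial\Omega$,
\begin{equation}\label{green}
\int_\Omega A[u_E^i]\cdot\nabla\zeta=\int_{\partial\Omega}\zeta A_\nu u_E^i\qquad\text{for }\zeta\in W^{1,p}(\Omega),\ \zeta=0\text{ a.e.\ on }E .
\end{equation}
In particular
\begin{equation}\label{D}
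D(E):=\sum_i\int_\Omega|\nabla u_E^i|^p=\sum_i\int_{\partial\Omega}\varphi^iA_\nu u_E^i .
\end{equation}
For an arbitrary $\uu\in V$, the conditions $u^i\ge0$ and $\Delta_pu^i\ge0$ give in the same way
\begin{equation}\label{energy}
\int_\Omega|\nabla u^i|^p\le\int_{\partial\Omega}\varphi^iA_\nu u^i .
\end{equation}

\begin{lem}\label{comp}
\textup{(i)} Let $w\in W^{1,p}(\Omega)$ satisfy $\Delta_pw\ge0$, $w\le\varphi^i$ on $\partial\Omega$, and $w\le0$ a.e.\ on $E$. Then $w\le u_E^i$. In particular $(c_0/C_0)u_E^j\le u_E^i$ for all $i,j$.

\textup{(ii)} If $E\subset F\subset\Omega\setminus\Omega_\delta$, then $A_\nu u^i_E\le A_\nu u^i_F$ and
\[
c\,\big(D(F)-D(E)\big)\le J(\uu_F)-J(\uu_E)\le C_\delta\big(D(F)-D(E)\big).
\]
\end{lem}

\begin{proof}
For $\zeta=(w-u_E^i)^+$, \eqref{green} gives $\int(A[w]-A[u^i_E])\cdot\nabla\zeta\le0$. So $\zeta=0$, which is (i). In (ii) we therefore have $u^i_F\le u^i_E\le u^i_\emptyset$, and \eqref{flux} yields
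\[
-C\le A_\nu u^i_\emptyset\le A_\nu u^i_E\le A_\nu u^i_F\le C_\delta .
\]
Now use property (2) of $\Gamma$ and \eqref{D}.
\end{proof}

\begin{lem}\label{exist}
$J_\varepsilon$ has a minimizer over $V_\delta$. Every such minimizer $\uu$ equals $\uu_E$, where $E=\{\uu=0\}\subset\Omega\setminus\Omega_\delta$.
\end{lem}

\begin{proof}
By \eqref{energy} a minimizing sequence $\uu_k$ is bounded in $W^{1,p}$. A subsequence converges to some $\uu$ weakly, almost everywhere, and in $C^1_{\rm loc}(\Omega_\delta\cup\partial\Omega)$. Thus $J_\varepsilon(\uu)\le\liminf J_\varepsilon(\uu_k)$, and only $\Delta_pu^i\ge0$ remains to be checked. We use Minty's trick. Let $0\le\zeta\in C_c^\infty(\Omega)$, $t>0$ and $\phi=u^i-t\zeta$. Then
\[
\int A[\phi]\cdot\nabla(u_k^i-\phi)^+\le\int A[u^i_k]\cdot\nabla(u_k^i-\phi)^+\le0 .
\]
Let $k\to\infty$, divide by $t$, and let $t\to0$.

Now let $\uu$ be any minimizer. By Harnack's inequality $E\cap\Omega_\delta=\emptyset$, so $\uu_E\in V_\delta$. By Lemma \ref{comp}(i), $u^i\le u^i_E$. Hence the two maps have the same zero set, up to a null set, and $A_\nu u^i\ge A_\nu u_E^i$. As $\Gamma$ is strictly increasing in each $\xi_i$, minimality forces $A_\nu u^i=A_\nu u^i_E$. Then \eqref{energy} and \eqref{green} give $\int|\nabla u^i|^p\le\int|\nabla u^i_E|^p$, so $u^i=u^i_E$.
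\end{proof}

Fix such a minimizer, put $U=\Omega\setminus E$, and let $u$ be one of its components. For $v\in u+W_0^{1,p}(\Omega)$, the set $F=E\cap\{v\le0\}$ satisfies $D(E)-D(F)\ge\int(|\nabla u|^p-|\nabla v|^p)$. Comparing $\uu$ with $\uu_F$ by Lemma \ref{comp}(ii), we obtain
\begin{equation}\label{out}
c\int_\Omega\big(|\nabla u|^p-|\nabla v|^p\big)\le f_\varepsilon(|U|+\tau)-f_\varepsilon(|U|)\le\frac\tau\varepsilon,\qquad\tau=|E\cap\{v>0\}| .
\end{equation}
In particular $\int_K(1+|\nabla u|^p)\le C_\varepsilon\int_K(1+|\nabla v|^p)$ with $K=\operatorname{spt}(u-v)$. Functions with this property, called quasi-minima, are locally H\"older continuous \cite{GG}. So $E$ is compact, and by Lemma \ref{comp}(i) every component is positive and $p$-harmonic in $U$.

\begin{lem}\label{barrier}
Let $O\subset\Omega$ be an open set that meets $E$. Let $\phi\in C^1(\overline O)$ be positive and $p$-harmonic in $O$, with $\phi\le u$ on $\partial O$. Then $\tau=|E\cap O|>0$ and
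\[
c\inf_O|\nabla\phi|^p\le\frac{f_\varepsilon(|U|+\tau)-f_\varepsilon(|U|)}{\tau}\le\frac1\varepsilon .
\]
\end{lem}

\begin{proof}
If $\tau=0$, then $u$ is $p$-harmonic in $O$ by \eqref{green}. It then vanishes near each point of $E\cap O$ by Harnack's inequality, a contradiction.

Take $v=\max\{u,\phi\}$ in $O$ and $v=u$ elsewhere. Since $\int_OA[\phi]\cdot\nabla(\phi-u)^+=0$,
\[
\int_\Omega\big(|\nabla u|^p-|\nabla v|^p\big)=\int_{O\cap\{\phi>u\}}\Big(|\nabla u|^p-|\nabla\phi|^p-pA[\phi]\cdot\nabla(u-\phi)\Big).
\]
The last integrand is nonnegative by convexity, and it equals $(p-1)|\nabla\phi|^p$ a.e.\ on $E\cap O$. Apply \eqref{out}.
\end{proof}

We use the lemma with the radial $p$-harmonic function in $B_R\setminus B_r$ that equals $a$ on $\partial B_r$ and $0$ on $\partial B_R$. Its gradient has length at least $ca/R$ as long as $R/r$ stays bounded.

\begin{thm}\label{lip}
Part \textup{(a)} of Theorem \ref{main} holds. Every minimizer satisfies $\dist(E,\partial\Omega)\ge\delta_0:=c\,\varepsilon^{1/p}$, and $|U|\ge1$ if $\varepsilon$ is small.
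\end{thm}

\begin{proof}
Let $\uu$ minimize over $V_\delta$, with $E\ne\emptyset$. Let $x\in\partial\Omega$ be a point closest to $E$, at distance $\rho$. For a small $\kappa=\kappa(\Omega)$ there is an exterior ball $B_{\kappa\rho}(x')$ tangent to $\partial\Omega$ at $x$. The ball $B_{(1+\kappa)\rho}(x')$ is disjoint from $E$, and its boundary meets $E$. Apply Lemma \ref{barrier} in $O=\Omega\cap B_R(x')$, with $\phi=c_0$ on $\partial B_{\kappa\rho}(x')$ and $\phi=0$ on $\partial B_R(x')$. As $R\downarrow(1+\kappa)\rho$ we have $\tau\to0$, and so
\[
c\rho^{-p}\le f_\varepsilon'(|U|+).
\]
This gives $\rho\ge\delta_0$. If $|U|<1$, it also gives $\varepsilon\ge c(\operatorname{diam}\Omega)^{-p}$.

Thus for every $\delta\le\delta_0$ the minimizers over $V_\delta$ lie in $V_{\delta_0}$. A minimizer over $V_{\delta_0}$ therefore minimizes over $V$. Conversely, a minimizer over $V$ minimizes over some $V_\delta$.

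Finally let $x\in U$ and $r=\dist(x,E)<\delta_0/3$. By Harnack's inequality $u\ge cu(x)$ on $B_{r/2}(x)$. Lemma \ref{barrier} in $B_{2r}(x)\setminus\overline B_{r/2}(x)$ gives $u(x)\le C\varepsilon^{-1/p}r$. Hence $|\nabla u(x)|\le Cu(x)/r\le C\varepsilon^{-1/p}$. In the rest of $U$ the gradient is bounded by the interior and boundary estimates.
\end{proof}

\section{Regularity of solutions to the penalized problem}

Here and in Section 5, $\uu$ minimizes $J_\varepsilon$ over $V$, $E\neq\emptyset$, and constants may depend on $\varepsilon$. Radii and distances to $E$ are less than $\delta_0/8$. We write $u$ for any component of $\uu$; recall that all components are comparable.

\begin{lem}\label{nondeg}
If $x\in\overline U$, then $\sup_{B_{2r}(x)}u\ge cr$. Consequently $u\ge c\dist(\cdot,E)$ near $E$.
\end{lem}

\begin{proof}
All balls are centered at $x$. Let $\lambda r=\max_i\sup_{B_{2r}}u^i$. Let $\phi$ vanish in $B_r$, equal $\lambda r$ on $\partial B_{2r}$, and be $p$-harmonic in between. Put $v^i=\min\{u^i,\phi\}$ in $B_{2r}$ and $v^i=u^i$ elsewhere. By convexity and the divergence theorem,
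\begin{align*}
\int\big(|\nabla v^i|^p-|\nabla u^i|^p\big)&\le-p\int_{B_{2r}\setminus B_r}A[\phi]\cdot\nabla(u^i-\phi)^+=C\lambda^{p-1}\int_{\partial B_r}u^i\\
&\le C\lambda^{p-1}\int_{B_r}\Big(|\nabla u^i|+\frac nru^i\Big)\le C\lambda^{p-1}(1+\lambda)|U\cap B_r| .
\end{align*}
The $v^i$ vanish on $F=E\cup B_r$. By minimality and Lemma \ref{comp}(ii),
\[
0<\varepsilon|U\cap B_r|\le C\big(D(F)-D(E)\big)\le C\lambda^{p-1}(1+\lambda)|U\cap B_r| .
\]
So $\lambda\ge c$. For the last claim take $r=\dist(x,E)/4$ and use Harnack's inequality.
\end{proof}

\begin{lem}\label{dens}
Let $x\in\partial E$, $B=B_r(x)$ and $\mu=\Delta_pu$. Then
\[
c\le|E\cap B|/|B|\le1-c,\qquad cr^{n-1}\le\mu(B)\le Cr^{n-1}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{nondeg} and the Lipschitz bound, $U\cap B$ contains a ball of radius $cr$. Testing with a cutoff function gives $\mu(B)\le Cr^{n-1}$.

Let $h\ge u$ be the $p$-harmonic replacement of $u$ in $B$. By Lemma \ref{nondeg} and Harnack's inequality, $h\ge cr$ in $B_{r/2}(x)$. Since $u(x)=0$, we get $h-u\ge cr$ on a ball of radius $cr$. In the norm of $L^p(B)$, Poincar\'e's inequality gives $\|\nabla(h-u)\|\ge cr^{n/p}$, while $\|\nabla h\|\le\|\nabla u\|\le Cr^{n/p}$. In particular $\|\nabla u\|\ge cr^{n/p}$. By the minimality of $h$ and the uniform convexity of $L^p$,
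\[
\|\nabla h\|\le\|\tfrac12\nabla(u+h)\|\le(1-c)\|\nabla u\| .
\]
Therefore $\int_B(|\nabla u|^p-|\nabla h|^p)\ge cr^n$. By \eqref{out} this integral is at most $C|E\cap B|$. By convexity it is also at most
\[
p\int_BA[u]\cdot\nabla(u-h)=p\int_B(h-u)\,d\mu\le Cr\mu(B).\qedhere
\]
\end{proof}

A \emph{blow-up} at $x\in\partial E$ is a locally uniform limit $u_0$ of $u_k(y)=u(x+r_ky)/r_k$, with $r_k\to0$. It is Lipschitz, and it has the following properties.
\begin{enumerate}
\item[(B1)] In $\{u_0>0\}$ the convergence is locally $C^1$, and $u_0$ is $p$-harmonic. By Lemma \ref{nondeg}, $u_0\not\equiv0$, and $u_k$ eventually vanishes on each compact subset of the interior of $\{u_0=0\}$.
\item[(B2)] If $u_0(y)=0$, then $\dist(y,\{u_k=0\})\to0$ by Lemma \ref{nondeg}. So for each $R>0$, Lemma \ref{dens} gives $|\{u_k=0\}\cap B_R(y)|\ge cR^n$ for large $k$. By Fatou's lemma the same bound holds for $u_0$.
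\end{enumerate}

\begin{thm}
Part \textup{(b)} of Theorem \ref{main} holds.
\end{thm}

\begin{proof}
The measure $\mu$ is supported on $\partial E$. By Lemma \ref{dens} and the density theorem for measures \cite[Theorem 2.56]{AFP}, $\mu=q\,\cH|_{\partial E}$ with $c\le q\le C$. This gives the bounds on $\cH$, and shows that $E$ has finite perimeter. At no point of $\partial E$ does $E$ have density $0$ or $1$. By the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, $\cH$-almost every $x\in\partial E$ is therefore a reduced boundary point. At such a point the rescalings of $U$ converge in $L^1_{\rm loc}$ to $H=\{y\cdot\nu>0\}$, and those of $\cH|_{\partial E}$ converge to $\cH|_{\partial H}$. We may also assume that $x$ is a Lebesgue point of $q$.

A blow-up $u_0$ at $x$ vanishes outside $H$, and it is positive in $H$ by (B2). Its odd reflection is an entire Lipschitz $p$-harmonic function, so it is linear by the rescaled $C^{1,\beta}$ estimate. Thus $u_0=a(y\cdot\nu)^+$. By (B1), $\Delta_pu_k\to a^{p-1}\cH|_{\partial H}$ as distributions. Hence $a^{p-1}=q(x)$ for every blow-up, which is \eqref{exp}.
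\end{proof}

\section{The Original Problem}

In this section constants are again independent of $\varepsilon$. Fix $E_0\Subset\Omega$ with $|\Omega\setminus E_0|=1$. By minimality and Lemma \ref{comp}(ii),
\[
c\big(D(E)-D(\emptyset)\big)+f_\varepsilon(|U|)\le J(\uu_{E_0})+1-J(\uu_\emptyset).
\]
Both terms on the left are nonnegative, so $D(E)\le C$ and $|U|\le1+C\varepsilon$. Using \eqref{D} and $A_\nu u^i\ge-C$, we find for small $\varepsilon$
\begin{equation}\label{unif}
D(E)\le C,\qquad\int_{\partial\Omega}A_\nu u^i\le C,\qquad|E|\ge c .
\end{equation}

\begin{lem}\label{trunc}
For $0<s<c_0/2$, the set $G_s=\{\max_iu^i\le s\}$ satisfies
\[
|G_s|\ge|E|+cs,\qquad D(G_s)\le D(E)+Cs .
\]
\end{lem}

\begin{proof}
Taking $\zeta=\min\{u^i,s\}$ in \eqref{green}, we get
\begin{equation}\label{layer}
\int_{\{u^i<s\}}|\nabla u^i|^p=s\int_{\partial\Omega}A_\nu u^i\le Cs .
\end{equation}
By the Poincar\'e and H\"older inequalities,
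\[
s|E|\le\int_\Omega(s-u^1)^+\le C\int_{\{0<u^1<s\}}|\nabla u^1|\le Cs^{1/p}\,|\{0<u^1<s\}|^{1-1/p}.
\]
So $|\{0<u^1<s\}|\ge cs$. The first claim follows, because $\{u^1<c_0s/C_0\}\subset G_s$. Next, the functions $\min\{u^i,(u^i-s)^+/(1-s/c_0)\}$ vanish on $G_s$ and equal $\varphi^i$ on $\partial\Omega$. Hence $D(G_s)\le(1-s/c_0)^{-p}D(E)$.
\end{proof}

If $\nabla_\xi\Gamma$ is bounded, this already proves $|U|\le1$ for small $\varepsilon$. Indeed, the constant $C_\delta$ in Lemma \ref{comp}(ii) is then independent of $\delta$. If $|U|>1$, comparison with $\uu_{G_s}$ for small $s$ gives $cs/\varepsilon\le Cs$.

For general $\Gamma$ we must avoid raising the flux where it is already large. To do so we shrink $G_s$ slightly, by a discrete form of Caffarelli's sup-convolution \cite{CS}. Let $\Sigma=\{\pm3\sqrt n\,e_1,\dots,\pm3\sqrt n\,e_n\}$, so that $\max_{e\in\Sigma}e\cdot\xi\ge3|\xi|$. For small $t>0$ put
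\[
F_t=\{x\in G_{Mt}:\ x+te\in G_{Mt}\text{ for all }e\in\Sigma\}.
\]
Let $s=Mt/2$. If $x\in G_s\setminus F_t$, then one of the functions $(2s-u^i)^+$, extended by zero outside $\Omega$, drops by at least $s$ from $x$ to some $x+te$. By Chebyshev's inequality and \eqref{layer},
\[
|G_s\setminus F_t|\le Cs^{-p}t^ps=CM^{-p}s .
\]
By Lemma \ref{trunc} we can therefore fix $M$, independent of $\varepsilon$, so that
\begin{equation}\label{gain}
|F_t|\ge|E|+t .
\end{equation}

\begin{lem}\label{large}
There is $b$, independent of $\varepsilon$, such that along a sequence $t\to0$ and for every $i$,
\[
A_\nu u^i_{F_t}\le A_\nu u^i+o(t)\quad\text{uniformly on }\{x\in\partial\Omega:A_\nu u^i\ge b\}.
\]
\end{lem}

The proof is a maximum principle argument of Bernstein type. Barriers that are quadratic in the tangential gradient of $u-\varphi$, as $\theta$ is below, are familiar from boundary estimates such as those of \cite{CKNS}.

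\begin{proof}
We treat one component at a time, passing to successive subsequences, and drop the index $i$.

\emph{Step 1: linearization.} Extend $u$ to a Lipschitz function on $\R^n$, and set
\[
w_t=\max\Big\{u-Mt,\ (1-Nt)\max_{e\in\Sigma}\big(u(\cdot+te)-Mt\big)\Big\}.
\]
If $N=N(\varepsilon)$ is large and $t$ is small, then $w_t\le u+Nt$ in $\Omega$, and $w_t=u-Mt$ where $u>c_0/2$. So in $\Omega$ the function $w_t$ is locally a maximum of subsolutions. It is nonpositive on $F_t$, and Lemma \ref{comp}(i) gives $w_t\le u_{F_t}$.

In the open set $\Omega\cap\{u>Mt\}$ both $u$ and $u_{F_t}$ are $p$-harmonic. Let $v_t$ be the $p$-harmonic replacement of $\min\{u_{F_t},u+Nt\}$ in this set. Then $v_t=\varphi$ on $\partial\Omega$, and by comparison
\[
w_t\le v_t\le\min\{u_{F_t},u+Nt\}.
\]
Thus $z_t=(v_t-u)/t$ is bounded, and $v_t\to u$ with uniform $C^{1,\beta}$ bounds, locally in $U\cup\partial\Omega$. Near a point of $U\cup\partial\Omega$ where $\nabla u\ne0$, the function $z_t$ solves a uniformly elliptic equation in divergence form, with the H\"older coefficients $\int_0^1DA(\nabla u+s\nabla(v_t-u))\,ds$. By Schauder estimates, a subsequence converges locally in $C^1$ on the set of these points. The limit $z$ satisfies
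\begin{equation}\label{z}
Lz=0,\qquad z|_{\partial\Omega}=0,\qquad z\ge-M,\qquad z\ge3|\nabla u|-M-Nu .
\end{equation}
Here
\[
L=|\nabla u|^{2-p}\dv\big(DA(\nabla u)\nabla\,\cdot\,\big)=a:D^2+\mathbf b\cdot\nabla ,
\]
the matrix $a$ has eigenvalues $1$ and $p-1$, and $|\mathbf b|\le C|D^2u|/|\nabla u|$. The equation for $u$ gives $Lu=L\partial_ku=a:D^2u=0$.

By \eqref{flux}, $A_\nu u_{F_t}\le A_\nu v_t$. It thus suffices to prove that $\partial_\nu z\le0$ at all points of $\partial\Omega$ where $|\nabla u|$ exceeds a constant independent of $\varepsilon$.

\emph{Step 2: a subsolution.} Let $d\in C^\infty(\overline\Omega)$ equal $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$, with $0<d\le1$ and $|\nabla d|\le1$ in $\Omega$. Extend $\varphi$ harmonically, so that $|\nabla\varphi|\le C$ and $|D^2\varphi|+d|D^3\varphi|\le Cd^{\alpha-1}$. Define
\[
W=u-\varphi,\qquad g=|\nabla W|,\qquad\theta=g+\nabla d\cdot\nabla W+W^2,
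\]
\[
\cE=|D^2W|^2/g+g^2+d^{\alpha-2}.
\]
Then $0\le\theta\le2|\nabla u|+C$. We work where $g$ is large, so that $g$ is comparable to $|\nabla u|$. On $\partial\Omega$ we have $\partial_\nu W\ge-C$, because $u\le u_\emptyset$. At boundary points with large $g$, therefore, $\nabla W=-g\nabla d$ and $\theta=0$.

Write $o(\cE)$ for any term bounded by $Cg^{-1/2}\cE$. Since $|\mathbf b|\le C\sqrt{\cE/g}$, the quantities $\sqrt{\cE}$, $|D^2W|$, $g|\mathbf b|$ and $d^{\alpha-1}|\mathbf b|$ are all $o(\cE)$. Hence
\[
LW=-L\varphi=o(\cE),\qquad L\nabla W=-L\nabla\varphi=O(d^{\alpha-2})+o(\cE).
\]
Let $\omega=\nabla W/g$ and $P=I-\omega\otimes\omega$. The matrix $PD^2W$ controls every entry of $D^2W$ except $W_{\omega\omega}$, and that entry is controlled through $a:D^2W=O(d^{\alpha-1})$. So $|D^2W|\le C|PD^2W|+Cd^{\alpha-1}$, and the chain rule gives
\begin{align*}
Lg&=g^{-1}\operatorname{tr}(PD^2W\,a\,D^2WP)+\omega\cdot L\nabla W\\
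&\ge c|D^2W|^2/g-Cd^{\alpha-2}+o(\cE),\\
L(\nabla d\cdot\nabla W)&\ge-Cd^{\alpha-2}+o(\cE),\\
L(W^2)&\ge cg^2+o(\cE),\\
L(-d^\alpha)&\ge cd^{\alpha-2}+o(\cE).
\end{align*}
We can thus fix $\kappa$ large, and then $R$ large, so that
\begin{equation}\label{sub}
L(\theta-\kappa'd^\alpha)\ge c\,\cE\quad\text{in }\{g\ge R\},\qquad\text{for }\kappa'=\kappa\text{ and }\kappa'=\kappa+2 .
\end{equation}
Next, $\nabla\theta=D^2W(\omega+\nabla d)+gD^2d\,\omega+2W\nabla W$. We have $|\omega+\nabla d|^2\le2\theta/g$, and $D^2d\,\nabla d=0$ near $\partial\Omega$. Therefore
\begin{equation}\label{grad}
|\nabla\theta|^2\le C(\theta+d)\cE .
\end{equation}
Finally, fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_T=\chi(g/T)$. Since $|Lg|\le C\cE$ and $|\nabla g|^2\le g\cE$,
\begin{equation}\label{cut}
|L\chi_T|+|\nabla\chi_T|^2\le C\cE/T .
\end{equation}

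\emph{Step 3: a first barrier.} Let $\psi=\theta-\kappa d^\alpha-K\chi_T$ in $U\cap\{g>R\}$. Choose $K$ large, and then $T$ large. Then $L\psi>0$ by \eqref{sub} and \eqref{cut}. Also $\psi\le-M$ where $g=R$, $\psi\le0$ on $\partial\Omega$, and $\psi\le3|\nabla u|-M-1$ throughout. By \eqref{z}, the last inequality gives $\psi\le z$ near $E$. The maximum principle yields $\psi\le z$, and so
\begin{equation}\label{first}
z\ge\theta-\kappa d^\alpha\quad\text{where }g\ge2T .
\end{equation}

\emph{Step 4: improving the error $d^\alpha$ to $d^2$.} Let $O=U\cap\{g>R_1\}\cap\{z<d^\alpha\}$, with $R_1\ge2T$ large. By \eqref{z}, $\overline O$ does not meet $E$. Put $Y=(\kappa+2)d^\alpha-\theta$. By \eqref{first}, \eqref{sub} and \eqref{grad}, in $O$ we have
\[
d^\alpha\le Y\le Cd^\alpha,\qquad LY\le-c\,\cE,\qquad|\nabla Y|^2\le CY\cE .
\]
For $X=d^2(K_1-Y)$ with $K_1\ge2(\kappa+2)$, it follows that
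\[
LX\ge cd^2\cE-Cd|\nabla d|\sqrt{\cE}+cK_1|\nabla d|^2-CK_1d\sqrt{\cE/g}.
\]
Fix $K_1$ so large that the first three terms add up to at least $c(1+d^2\cE)$. Then fix $R_1$ so large that the last term is absorbed. Thus $LX\ge cd^2\cE$.

Let $Z=\sqrt Y+K_2\chi_{T_2}$. Whatever $K_2$ is, \eqref{cut} shows that for $T_2>R_1$ large enough
\[
LZ\le-c\,\cE/\sqrt Y,\qquad|\nabla Z|^2\le C\cE,
\]
with $c,C$ independent of $K_2$. With $k=2+4/\alpha$ we get
\[
L(Z^k)\le kZ^{k-2}\big(C-cZ/\sqrt Y\big)\cE\le CY^{(k-2)/2}\cE\le Cd^2\cE,
\]
because the bracket is negative unless $Z\le C\sqrt Y$. So $\psi_1=X/K_1-\lambda Z^k$ satisfies $L\psi_1>0$ for a small $\lambda>0$ independent of $K_2$. Now choose $K_2$ with $\lambda K_2^k\ge M+1$.

At each point of $\partial O$, either $z=d^\alpha$ or $g=R_1$. In the first case $\psi_1\le d^2\le z$, and in the second $\psi_1\le-M\le z$. Hence $z\ge\psi_1$ in $O$. It follows that $z\ge-Cd^2$ wherever $g>2T_2$, both inside and outside $O$. Therefore $\partial_\nu z\le0$ on $\partial\Omega\cap\{g>2T_2\}$. The constant $T_2$ does not depend on $\varepsilon$.
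\end{proof}

\begin{thm}
Part \textup{(c)} of Theorem \ref{main} holds.
\end{thm}

\begin{proof}
Let $\xi$, $\xi_t$ and $\bar\xi_t$ be the vectors of boundary fluxes of $\uu$, $\uu_{F_t}$ and $\uu_{G_{Mt}}$. By Lemma \ref{comp}, $\xi^i\le\bar\xi^i_t$ and $\xi^i_t\le\bar\xi^i_t$, and also $u^i-Mt\le u^i_{G_{Mt}}\le u^i$. So $\bar\xi_t\to\xi$ uniformly, by the boundary estimate. By convexity,
\[
J(\uu_{F_t})-J(\uu)\le\sum_i\int_{\partial\Omega}\partial_{\xi_i}\Gamma(x,\xi_t)\,(\xi_t^i-\xi^i)^+ .
\]
On $\{\xi^i\ge b\}$ the $i$th integrand is $o(t)$, by Lemma \ref{large}. On $\{\xi^i<b\}$ we have $\xi_t^i\le b+1$ for small $t$, so the integrand is at most $C(\bar\xi^i_t-\xi^i)$. By \eqref{D} and Lemma \ref{trunc},
\[
J(\uu_{F_t})-J(\uu)\le Ct+o(t),
\]
with $C$ independent of $\varepsilon$. If $|U|>1$, minimality and \eqref{gain} give $t/\varepsilon\le Ct+o(t)$. This is impossible for small $\varepsilon$, and Theorem \ref{lip} then yields $|U|=1$.

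Since $|\partial E|=0$ by part (b), $\uu$ satisfies \eqref{P}. Let $\mathbf w$ be any map satisfying \eqref{P}. Its components are nonnegative by the maximum principle, and $p$-harmonic where positive, so $\mathbf w\in V$. Hence
\[
J(\uu)+1=J_\varepsilon(\uu)\le J_\varepsilon(\mathbf w)\le J(\mathbf w)+1 .
\]
This shows that the two problems have the same minimizers.
\end{proof}

\section{Regularity of the free boundary (case $p=2$)}

Let $p=2$ and $w=u^1$. Let $h^i$ be harmonic in $U$, zero on $E$, and equal to the positive continuous function $\partial_{\xi_i}\Gamma(x,\partial_\nu\uu)$ on $\partial\Omega$. To construct it, approximate the datum uniformly by smooth data and solve as for $u_E^i$. By comparison, the approximations converge with errors $o(1)w$, and $cw\le h^i\le Cw$. By the interior gradient estimate, $h^i$ is locally Lipschitz in $\Omega$, and the gradients of the approximations converge in $L^\infty_{\rm loc}(\Omega)$.

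\begin{lem}\label{var}
There is $\Lambda\in\R$ such that for all $X\in C_c^\infty(\Omega;\R^n)$
\begin{equation}\label{EL}
\sum_i\int_UB\nabla u^i\cdot\nabla h^i+\Lambda\int_U\dv X=0,\qquad B=(\dv X)I-DX-DX^T .
\end{equation}
\end{lem}

\begin{proof}
Let $T_t=\mathrm{id}+tX$ and $v_t^i=u^i_{T_t(E)}\circ T_t$. Changing variables in \eqref{green} gives
\[
\int_\Omega B_t\nabla v^i_t\cdot\nabla\zeta=\int_{\partial\Omega}\zeta\,\partial_\nu v_t^i\qquad\text{if }\zeta=0\text{ a.e.\ on }E,
\]
where $B_t=(\det DT_t)\,DT_t^{-1}DT_t^{-T}=I+tB+O(t^2)$. Subtract \eqref{green} for $u^i$ and take $\zeta=v^i_t-u^i$. This gives $\|v_t^i-u^i\|_{W^{1,2}}=O(t)$. The difference is harmonic near $\partial\Omega$ and vanishes on it, so $\partial_\nu(v_t^i-u^i)=O(t)$ uniformly.

Next take for $\zeta$ the approximations of $h^i$, which satisfy $\int\nabla\zeta\cdot\nabla(v^i_t-u^i)=0$. In the limit,
\[
\int_{\partial\Omega}h^i\,\partial_\nu(v_t^i-u^i)=\int_\Omega(B_t-I)\nabla v_t^i\cdot\nabla h^i=t\int_UB\nabla u^i\cdot\nabla h^i+O(t^2).
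\]
So the sum in \eqref{EL} is the derivative of $J(\uu_{T_t(E)})$ at $t=0$. If $\int_U\dv X=0$, then $|T_t(U)|=|U|+O(t^2)$, and this derivative vanishes by minimality. A linear functional that vanishes on the kernel of another is a multiple of it.
\end{proof}

The next lemma is a form of the improved monotonicity formula of \cite{ACS}.

\begin{lem}\label{acf}
Let $v_\pm\ge0$ be $K$-Lipschitz in $B_R$ and harmonic where positive, with $v_+v_-=0$. Suppose that $|\{v_+=v_-=0\}\cap B_r|\ge\kappa|B_r|$ for all $r\le R$, where $\kappa>0$. Then there are $C,\beta>0$, depending only on $n$ and $\kappa$, such that
\[
\sup_{B_r}v_+\cdot\sup_{B_r}v_-\le CK^2r^2(r/R)^{2\beta}\qquad\text{for }r\le R/2 .
\]
\end{lem}

\begin{proof}
Let $I_\pm(r)=\int_{B_r}|\nabla v_\pm|^2|x|^{2-n}$. Let $s_\pm(r)$ be the fraction of $\partial B_r$ on which $v_\pm>0$, and put $s_0=1-s_+-s_-$. We use the classical inequality
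\[
rI_\pm'\ge2\gamma_\pm I_\pm\ge4(1-s_\pm)I_\pm\qquad\text{for a.e.\ }r .
\]
Here $\gamma_\pm\ge0$, and $\gamma_\pm(\gamma_\pm+n-2)$ is the first Dirichlet eigenvalue of $\{v_\pm(r\,\cdot)>0\}\cap\partial B_1$. The first step is in the proof of \cite[Lemma 5.1]{ACF}, and the second is the Friedland--Hayman bound \cite{FH}. Adding, we get $r(\log I_+I_-)'\ge4+4s_0$ wherever $I_+I_->0$.

If $\eta^n=\kappa/2$, the density assumption gives $\int_{\eta r}^rs_0(t)\,dt/t\ge\kappa/(2n)$. Since $I_\pm(R)\le CK^2R^2$, integration yields $I_+(r)I_-(r)\le CK^4r^4(r/R)^{4\beta}$. Finally, $v_\pm$ is subharmonic and vanishes on a fixed fraction of $B_{2r}$. So $\sup_{B_r}v_\pm^2\le CI_\pm(2r)$, by the mean value and Poincar\'e inequalities.
\end{proof}

\begin{lem}\label{quot}
The quotients $u^i/w$ and $h^i/w$ extend continuously to $\overline U$, and they are positive and H\"older continuous on $\partial E$.
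\end{lem}

\begin{proof}
Let $G=v/w$ be one of them, so that $c\le G\le C$. Let $x_0\in\partial E$ and $x,y\in U\cap B_r(x_0)$, and put $\lambda=(G(x)+G(y))/2$. By Lemma \ref{dens}, we may apply Lemma \ref{acf} to $v_\pm=(v-\lambda w)^\pm$ in a ball of fixed radius about $x_0$. Evaluating at $x$ and $y$ gives
\[
|G(x)-G(y)|^2\,w(x)w(y)\le Cr^{2+2\beta}.
\]
So $G$ oscillates by at most $Cr^\beta$ on $B_r(x_0)\cap\{w\ge cr\}$, for any fixed $c>0$. By Lemma \ref{nondeg} there are points $x_k\in B_{2^{-k}}(x_0)$ with $w(x_k)\ge c2^{-k}$. Then $G(x_k)$ converges, at the rate $2^{-k\beta}$, to a number that we call $G(x_0)$. Thus
\[
|G-G(x_0)|\le Cr^\beta\quad\text{on }B_r(x_0)\cap\{w\ge cr\}.
\]
For two points of $\partial E$ at distance $r/2$ these sets intersect, which gives the H\"older bound. If $x\in U$ and $x_0$ is a closest point of $E$, then $x$ lies in this set for $r=2|x-x_0|$, by Lemma \ref{nondeg}. This gives the continuity.
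\end{proof}

Set $Q=\sum_iu^ih^i/w^2$.

\begin{thm}\label{c1}
Near each point of $\mathcal R$, the set $\partial E$ is a $C^{1,\beta}$ hypersurface contained in $\mathcal R$, for some $\beta>0$. On this hypersurface
\begin{equation}\label{fbc}
\sum_i\partial_\nu u^i\,\partial_\nu h^i=Q|\nabla w|^2=\Lambda>0 .
\end{equation}
\end{thm}

\begin{proof}
Suppose that a blow-up of $w$ at $x_0\in\partial E$ is $ay_n^+$, in suitable coordinates; then $a>0$ by (B1). By Lemma \ref{quot}, the blow-ups of $u^i$ and $h^i$ are the corresponding multiples of $ay_n^+$. The gradients converge boundedly off $\{y_n=0\}$, so rescaling \eqref{EL} gives
\[
\int_{\{y_n>0\}}\Big(Q(x_0)a^2(\dv X-2\partial_nX_n)+\Lambda\dv X\Big)=0
\]
for all $X\in C_c^\infty(\R^n;\R^n)$. By the divergence theorem,
\begin{equation}\label{slope}
Q(x_0)a^2=\Lambda .
\end{equation}
This applies at every point of $\mathcal R$, so $\Lambda>0$.

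We claim that $|\nabla w|=\sqrt{\Lambda/Q}$ on $\partial E$ in the viscosity sense. Let $\phi\in C^2$, and let $\phi^+$ touch $w$ at $x_0\in\partial E$, with $\nabla\phi(x_0)=\ell e_n$ and $\ell>0$. Then a ball contained in $U$ or in $E$ is tangent at $x_0$. At such a point, a nonnegative Lipschitz function that is harmonic where positive has a development $ay_n+o(|y|)$, $a\ge0$, in the nontangential cones of $\{y_n>0\}$ \cite[Lemma 11.17]{CS}. So a blow-up $w_0$ equals $ay_n$ in $\{y_n\ge0\}$.

If $\phi^+$ touches from above, then $w_0=ay_n^+$ and $a\le\ell$. If it touches from below, then $a\ge\ell$. In that case (B2) allows us to apply Lemma \ref{acf} to the restrictions of $w_0$ to the two half-spaces. Letting $R\to\infty$, we find again that $w_0=ay_n^+$. In both cases \eqref{slope} proves the claim.

De Silva's theorem \cite[Theorem 1.1]{DS} provides $\bar\epsilon>0$ with the following property. Let $v\ge0$ be a viscosity solution in $B_1$ of $\Delta v=0$ in $\{v>0\}$ and $|\nabla v|=\gamma$ on $\partial\{v>0\}$. Suppose that $0\in\partial\{v>0\}$, $\gamma(0)=1$, $[\gamma]_{C^{0,\beta}}\le\bar\epsilon$, and $(y_n-\bar\epsilon)^+\le v\le(y_n+\bar\epsilon)^+$. Then the free boundary is a $C^{1,\beta'}$ graph in $B_{1/2}$, for some $\beta'>0$.

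By \eqref{exp}, (B1) and Lemma \ref{quot}, these hypotheses hold for $w(x_0+ry)/(ar)$ when $x_0\in\mathcal R$ and $r$ is small. By Schauder estimates, $u^i$ and $h^i$ are then $C^{1,\beta'}$ up to $\partial E$ near $x_0$. So the nearby points of $\partial E$ belong to $\mathcal R$, and \eqref{slope} becomes \eqref{fbc}.
\end{proof}

\begin{cor}
Part \textup{(d)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
We use the hodograph method of \cite{KNS}, as in \cite{ACS,FSS}. Let $0\in\mathcal R$ and $\nu(0)=e_n$. Take $y=(x',w(x))$ as coordinates, and write $x_n=\psi(y)$. With the convex function $F(\xi)=(1+|\xi'|^2)/\xi_n$, the equation $\Delta w=0$ and \eqref{fbc} become
\[
\dv DF(\nabla\psi)=0\ \text{ in }\{y_n>0\},\qquad F_{\xi_n}(\nabla\psi)=-\Lambda/Q(y',\psi)\ \text{ on }\{y_n=0\}.
\]
The quotient of two positive harmonic functions vanishing on a $C^{1,\beta}$ boundary is $C^{1,\beta}$ up to that boundary \cite[Theorem 1.1]{DSS}. So the boundary datum is $C^{1,\beta}$. The tangential difference quotients of $\psi$ thus solve uniformly elliptic conormal problems whose coefficients and data are bounded in $C^{0,\beta}$. Schauder estimates and the equation give $\psi\in C^{2,\beta}$. Hence $\partial E$, $u^i$ and $h^i$ are $C^{2,\beta}$ near $0$.

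Now regard $\psi,u^2,\dots,u^m,h^1,\dots,h^m$ as functions of $y$. They are harmonic in $x$, and so are the coordinates $y_j$. Each of them therefore solves
\[
\sum_{j,k}a^{jk}(\nabla\psi)\,\partial_{y_jy_k}v=0,\qquad a^{jk}=\nabla_xy_j\cdot\nabla_xy_k,
\]
where the coefficients are analytic functions of $\nabla\psi$. On $\{y_n=0\}$ all the unknowns except $\psi$ vanish, and
\[
\frac{1+|\nabla'\psi|^2}{\psi_n^2}\sum_i\partial_{y_n}u^i\,\partial_{y_n}h^i=\Lambda,\qquad\text{where }u^1=y_n .
\]
The principal part of this system is diagonal and elliptic. Consider a bounded exponential solution of the principal linearized problem at $0$, with nonzero tangential frequency. The Dirichlet conditions force all its components except $\dot\psi$ to vanish. Since $\nabla'\psi(0)=0$, the last condition then reads $\partial_{y_n}\dot\psi=0$, so $\dot\psi$ vanishes too. This is the complementing condition.

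A $C^{2,\beta}$ solution of an analytic second-order elliptic system with analytic complementing boundary conditions is analytic up to the flat boundary \cite[Sections 6.7--6.8]{M}. Hence $\partial E=\{x_n=\psi(x',0)\}$ is analytic near $0$.
\end{proof}

\end{document}
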